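\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\alb}{\mathrm{alb}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\parindent0em
\parskip1em

\title{On symmetric powers with the weak Hilbert property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a variety fibered in abelian varieties over a curve.
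We prove that for large $n$ the $n$-th symmetric power of $X$ has the weak Hilbert property if and only if $X$ has a zero-cycle of degree $n$ and its Albanese variety has dense rational points.
This answers a question of Corvaja and Zannier for these symmetric powers. It applies to all elliptic surfaces and yields the same conclusion for abelian varieties of any dimension.
\end{abstract}

\section{Introduction}

A smooth projective variety has the weak Hilbert property if it satisfies Hilbert's irreducibility theorem for ramified covers (see Section~\ref{sec:background} for the definitions).
Corvaja and Zannier \cite[Question-Conjectures 1 and 2]{CZ} asked whether density of the rational points is enough for this.
Together with Campana's conjectures \cite{Campana}, their question leads to the prediction that exactly the special varieties acquire dense rational points, and the weak Hilbert property, over a finite extension of the ground field \cite[Conjecture~1.7]{CDJLZ}. The known cases are surveyed in \cite{FJ}.

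Symmetric powers are a natural test, since they can be special even when the variety itself is not \cite{CCR}.
Hassett and Tschinkel \cite{HT} proved potential density for some symmetric power of every K3 surface.
Bartsch, Javanpeykar and Levin \cite{BJL} studied products of curves, and proved the potential weak Hilbert property for large symmetric powers of $C\times\PP^1$.
The potential Hilbert property of the generalized Kummer varieties of an abelian surface was recently established in \cite{Kummer}.
Our main result settles the question of Corvaja and Zannier, over the given ground field, for large symmetric powers of an arbitrary abelian fibration over a curve.
We write $X_n$ for a smooth projective model of $\Sym^nX$.

\begin{thm}\label{main}
Let $K$ be a finitely generated field of characteristic zero and $X$ a smooth projective $K$-variety.
Let $f\colon X\to B$ be a morphism onto a smooth projective curve whose geometric generic fiber is an abelian variety of positive dimension.
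For all sufficiently large $n$ the following are equivalent:
\begin{enumerate}
\item[(a)] $X_n$ has the weak Hilbert property.
\item[(b)] $X_n(K)$ is Zariski-dense.
\item[(c)] $X$ has a zero-cycle of degree $n$, and $\Alb_X(K)$ is Zariski-dense in $\Alb_X$.
\end{enumerate}
\end{thm}

There is no condition on the genus of $B$, on multiple fibers or on sections. A special case is the following.

\begin{coro}\label{cor:elliptic}
Let $X\to\PP^1_K$ be a relatively minimal elliptic surface with a section and a singular fiber.
Then the Hilbert scheme $X^{[n]}$ has the Hilbert property over $K$ for all large $n$.
\end{coro}

By comparison, potential density over number fields is not known for the general elliptic surface of Kodaira dimension one, and the proof of the potential Hilbert property for elliptic K3 surfaces in \cite{GM} needs a second fibration.
Further consequences, for abelian varieties and for surfaces not of general type, are Corollary~\ref{cor:abelian} and Theorem~\ref{thm:surfaces}.

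As in \cite{BT,HT}, we spread rational points from multisections along abelian fibers.
As in \cite{CZ,Demeio}, we treat separately the covers that are \'etale along the general fiber. The use of an auxiliary variety with the weak Hilbert property to avoid covers also appears in \cite{Kummer}.
Our multisections are the varieties $\Sym^nC$, where $C$ is a curve section of $X$.
They need not sweep out $X_n$, and the main point is that they nevertheless detect the ramification of all such covers.

\section{Background}\label{sec:background}

Throughout, $K$ is a finitely generated field with a fixed embedding into $\CC$.
A {\em $K$-variety} is a geometrically integral separated $K$-scheme of finite type.
Density refers to the Zariski topology, and $\pi_1$ is the fundamental group of the space of complex points.

Let $V$ be a smooth $K$-variety.
A {\em cover} of $V$ is a finite surjective morphism $Z\to V$ with $Z$ normal and integral. It is {\em ramified} if it is not \'etale.
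If $Z(K)\neq\emptyset$, then $Z$ is geometrically integral.
A set $\Sigma\subseteq V(K)$ is {\em thin} (resp.\ {\em strongly thin}) if there are finitely many covers $\pi_j\colon Z_j\to V$ of degree at least $2$ (resp.\ ramified) such that $\Sigma\smallsetminus\bigcup_j\pi_j(Z_j(K))$ is not dense.
We say that $V$ has the {\em Hilbert property} (resp.\ the {\em weak Hilbert property}) if $V(K)$ is not thin (resp.\ not strongly thin).
Rational varieties have the Hilbert property, and for simply connected $V$ the two notions coincide.

Among smooth projective varieties the fundamental group, and therefore strong thinness, is birationally invariant, cf.\ \cite[Proposition~3.1]{CDJLZ}.
We may thus take for $X_n$ a resolution of $\Sym^nX$ that is an isomorphism over the locus of reduced cycles.
We shall use Hilbert's irreducibility theorem for abelian varieties in the following form.

\begin{thm}[{\cite[Theorem~1.3]{CDJLZ}}]\label{cdjlz}
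Let $A$ be an abelian variety over $K$, let $\Lambda\subseteq A(K)$ be a dense subgroup, and let $\pi_j\colon Z_j\to A$ be finitely many ramified covers.
Then some coset of a finite index subgroup of $\Lambda$ is disjoint from $\bigcup_j\pi_j(Z_j(K))$.
In particular, $\Lambda$ is not strongly thin.
\end{thm}

\section{Proof of Theorem \ref{main}}

We start with three general lemmas. The first is a variant of the Stein factorization argument of \cite{BFP}.

\begin{lemm}\label{dichotomy}
Let $p\colon V\to S$ be a smooth proper morphism of smooth $K$-varieties with geometrically connected fibers, and let $Z\to V$ be a cover.
There is a nonempty open $S'\subseteq S$ for which one of the following holds:
\begin{enumerate}
\item[(i)] $Z\to V$ is \'etale over $p^{-1}(S')$.
\item[(ii)] For every $s\in S'(K)$, each connected component of $Z_s$ is a ramified cover of $V_s$.
\end{enumerate}
\end{lemm}

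\begin{proof}
As $V$ is normal, the non-\'etale locus $R\subseteq Z$ is the support of $\Omega^1_{Z/V}$.
If $R$ does not dominate $S$, then (i) holds.
Otherwise, let $Z\to S_1\to S$ be the Stein factorization.
After shrinking $S$, the map $S_1\to S$ is \'etale, and $Z\to S_1$ is flat with geometrically normal connected fibers.
These fibers are the connected components of the $Z_s$, and they are covers of the $V_s$.
Each of them meets $R$, because $R\to S_1$ is proper and dominant.
Since differentials commute with base change, (ii) holds.
\end{proof}

\begin{lemm}\label{special}
Let $\cP$ be an abelian scheme over a smooth rational $K$-variety $S$.
If $\cP(K(S))$ is dense in the generic fiber, then $\cP_s(K)$ is dense in $\cP_s$ for all $s\in S(K)$ outside a thin set.
\end{lemm}

\begin{proof}
Outside a thin set, the map $\cP(K(S))\to\cP_s(K)$ is injective, by N\'eron's theorem \cite[Chapter~9, \S6]{Lang}.
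Outside a thin set, the Galois images on the $\ell$-adic Tate modules of the generic fiber and of $\cP_s$ coincide \cite[\S10.6]{Serre}.
By Faltings' theorem \cite[Chapter~VI]{FW}, $\mathrm{End}(\cP)$ then has finite index in $\mathrm{End}(\cP_s)$, cf.\ \cite{Noot}.

Suppose that $s$ has both properties and that $\cP_s(K)$ is not dense.
By Poincar\'e reducibility, a nonzero endomorphism of $\cP_s$ kills $\cP_s(K)$.
A multiple of it comes from a nonzero endomorphism of $\cP$, which kills $\cP(K(S))$. This is a contradiction.
\end{proof}

The next lemma is a form of the mixed fibration theorem, cf.\ \cite{Luger}.

\begin{lemm}\label{curve}
Let $C$ be a smooth projective curve of genus $g$ over $K$ with $\Jac(C)(K)$ dense.
Let $\xi_0$ be a divisor on $C$ of degree $n>2g$, let $N\geq1$, and let $\Sigma\subseteq(\Sym^nC)(K)$.
Assume that $\Sigma\cap|\xi|$ is not thin in the projective space $|\xi|$, for every $\xi\in\xi_0+N\,\mathrm{Div}^0(C)$.
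Then $\Sigma$ is not strongly thin.
\end{lemm}

\begin{proof}
Consider finitely many ramified covers $Z_j$ and a proper closed subset $Y$ of $\Sym^nC$.
The map $p\colon\Sym^nC\to\Jac(C)$, $D\mapsto[D-\xi_0]$, is smooth, and its geometric fibers are projective spaces.
Apply Lemma~\ref{dichotomy} to each $Z_j$, with a common $S'$ over which no fiber is contained in $Y$.

The fibers of $p$ are simply connected. Hence each $Z_j$ of type (i) is the pullback of a cover of $\Jac(C)$, and this cover must be ramified.
The image $\Lambda$ of $N\,\mathrm{Div}^0(C)$ contains a nonzero multiple of $\Jac(C)(K)$, so it is dense.
By Theorem~\ref{cdjlz}, some $[\xi-\xi_0]\in\Lambda\cap S'(K)$ lifts to none of these covers of $\Jac(C)$.
The set $Y$ and the $Z_j$ of type (ii) account only for a thin subset of $|\xi|(K)$.
So some point of $\Sigma\cap|\xi|$ lies outside $Y$ and lifts to no $Z_j(K)$.
\end{proof}

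We now fix the notation for the rest of this section.
Let $f\colon X\to B$ be as in Theorem~\ref{main}, put $r=\dim X-1$, and assume that $\Alb_X(K)$ is dense.
Choose a zero-cycle $z=\sum a_x[x]$ of minimal positive degree $\delta$, and a very ample divisor $H$.
Replace $X$ by its blow-up in the support of $z$, with exceptional divisor $E=\sum E_x$.
This changes neither $\Alb_X$ nor the birational class of $X_n$.
Choose $m$ such that $(m-3)H-E$ is base point free. Then
\[
 L:=mH-E=\big((m-3)H-E\big)+3H
\]
is very ample. Since cubic forms separate first-order jets at any two points of a projective space, the sections of $L$ do so at any two points of $X\smallsetminus E$.

Let $T=|L|^r$, and for $s\in T$ let $C_s$ be the intersection of the corresponding $r$ divisors.
On a nonempty open $T^\circ\subseteq T$, this is a smooth geometrically connected curve, of genus $g$ say, that dominates $B$.
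Since $L$ restricts to $\mathcal{O}(1)$ on $E_x$, the divisor $\xi_s=\sum a_xE_x|_{C_s}$ has degree $\delta$ and maps to $z$ under the blow-down.
We fix an integer
\[
 n\geq3g+2 .
\]

For a sufficiently small nonempty open $B^\circ\subseteq B\smallsetminus f(E)$, the variety $X^\circ=f^{-1}(B^\circ)$ is a torsor of finite order $d$ under an abelian scheme $\cA\to B^\circ$.
So there is a $B^\circ$-morphism $\tau\colon X^\circ\to\cA$ with $\tau(x+a)=\tau(x)+da$.
After shrinking $B^\circ$ we find a connected finite \'etale Galois cover $B'\to B^\circ_\CC$, with group $G$, over which the following are defined: all endomorphisms of the geometric generic fiber of $\cA$, and its universal homomorphism
\[
 q\colon\cA_{B'}\to A_1\times B'
\]
to a complex abelian variety (Chow's image, see \cite{Conrad}).
By universality $G$ acts on $A_1$, and $q$ is equivariant.

Finally, let $f_n\colon\Sym^nX\to\Sym^nB$ be the induced map, and let $V_0\subseteq\Sym^nB$ be the open set of reduced divisors on $B^\circ$.
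For a nonempty open $V\subseteq V_0$ put $X_V=f_n^{-1}(V)$.
This is an open subset of $X_n$, smooth and proper over $V$.
Its geometric fiber over $t_1+\dots+t_n$ is $X_{t_1}\times\dots\times X_{t_n}$.

\begin{lemm}\label{jacobians}
The points $s\in T^\circ(K)$ for which $\Jac(C_s)(K)$ is dense form a dense subset of $T$.
\end{lemm}

\begin{proof}
Let $J$ be the Jacobian of the generic curve. By Lemma~\ref{special} it is enough to show that $J(K(T))$ is dense.
Let $J'$ be the quotient of $J$ by the image of $\Pic^0_X$.
The $K$-points of $\Pic^0_X$ are dense, since it is isogenous to $\Alb_X$.
It therefore suffices to show that $J'$ is simple over $K(T)$ and has a rational point of infinite order.

Let $S\subseteq X_\CC$ be the intersection of $r-1$ general members of $|L|$.
It is a smooth surface with $H^1(S,\QQ)=H^1(X,\QQ)$.
Over the family of hyperplane sections of $S$, the local system attached to $J'$ is the vanishing cohomology, which is irreducible \cite[Theorem~3.27]{Voisin}.
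So $J'$ has no proper nonzero abelian subvariety over $K(T)$.

We claim that all members of a general pencil of hyperplane sections of $S$ are integral.
Let $x\in S\smallsetminus E$.
The sections singular at $x$ include all products of a section of $(m-3)H-E$ with three sections of $H$, two of which vanish at $x$.
They thus form a linear system that has no base point except $x$ and is not composed with a pencil. By Bertini's theorem its general member is integral.
Since the dual variety of $S$ is irreducible, the non-integral sections have codimension at least $2$, and the claim follows.

Choose integers $a,b>0$ such that $M=aE-bH$ has degree zero on the curves $C_s$.
Suppose that its image in $J'$ is torsion.
As $T$ is rational, all rational maps from $T$ to an abelian variety are constant.
Hence $kM+M_0$ is trivial on the general $C_s$, for some $k\geq1$ and $M_0\in\Pic^0(X_\CC)$.
Blow up $S$ in the base points of a general pencil.
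By the claim, $kM+M_0$ becomes linearly equivalent to a multiple of the fiber.
This multiple is zero, because $kM+M_0$ has degree zero on the curves over the base points.
But $kM+M_0$ has degree $-ka$ on a line in $S\cap E$, a contradiction.
\end{proof}

For $t\in B^\circ(\CC)$, let $\Delta_t\subseteq T_\CC$ be the closed set where the restrictions of the $r$ divisors to $X_t$ do not meet transversally.

\begin{lemm}\label{connected}
Let $t_1,\dots,t_n\in B^\circ(\CC)$ be distinct, and let $F\to\prod_iX_{t_i}$ be a connected finite \'etale cover.
Then the space of pairs $(s,y)\in(T^\circ_\CC\smallsetminus\bigcup_i\Delta_{t_i})\times F$ such that $y$ maps into $C_s^n$ is nonempty and connected.
\end{lemm}

\begin{proof}
We may replace $F$ by a connected cover of it, and so assume that $F=\prod_i F_i$ with $F_i\to X_{t_i}$ connected and \'etale.
Let $\Gamma_i\subseteq T_\CC\times F_i$ consist of the pairs $(s,y)$ such that $y$ maps into $C_s$.
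It is a bundle of products of projective spaces over $F_i$, hence irreducible.
It is finite \'etale of positive degree over $T_\CC\smallsetminus\Delta_{t_i}$.
Let $M_i$ be the Galois closure of $\CC(\Gamma_i)/\CC(T)$.
The space in question is the fiber product of the $\Gamma_i$ over $T^\circ_\CC\smallsetminus\bigcup_i\Delta_{t_i}$, so it suffices to show that the $M_i$ are linearly disjoint.

Failure of transversality at a given point of $X_{t_i}$ is a condition of codimension $r+1$ on first-order jets.
The conditions at two different points are independent, and $\dim X_{t_i}=r$.
Hence $\Delta_{t_i}\cap\Delta_{t_j}$ has codimension at least $2$ for $i\neq j$.
The intersection of $M_i$ with the compositum of the other $M_j$ is therefore unramified along every divisor of $T_\CC$.
It is trivial by purity, since $T_\CC$ is simply connected.
\end{proof}

\begin{lemm}\label{detect}
Let $Z\to X_n$ be a cover that is \'etale over $X_V$, and let $C=C_s$ for a general $s\in T(\CC)$.
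If the pullback of $Z$ to $\Sym^nC\cap X_V$ extends to a finite \'etale cover of $\Sym^nC$, then $Z\to X_n$ is \'etale.
\end{lemm}

\begin{proof}
We work over $\CC$ and allow \'etale covers to be disconnected.
Let $V'\subseteq B^n$ and $U\subseteq X^n$ be the preimages of $V$.
We first show that the pullback of $Z$ to $U$ has trivial monodromy around each prime divisor $\Gamma\subseteq X^n\smallsetminus U$.
By assumption its restriction to $C^n\cap U$ extends to an \'etale cover of $C^n$.
So it is enough to find a point of $C^n\cap\Gamma$ at which the reduced boundary $X^n\smallsetminus U$ is smooth and transversal to $C^n$.

As $X^n\to B^n$ is flat, $\Gamma$ maps onto a prime divisor $\Theta\subseteq B^n\smallsetminus V'$.
Suppose first that no coordinate is constant on $\Theta$, and let $(t_1,\dots,t_n)$ be a general point of $\Theta$.
Near this point, $X^n\to B^n$ is smooth with connected fibers and $C^n\to B^n$ is \'etale.
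Any point of $C^n$ above it has the required property.

Otherwise we may assume that $\Theta=\{b\}\times B^{n-1}$. Then $\Gamma=F\times X^{n-1}$ for a component $F$ of the reduced fiber of $f$ over $b$.
Only finitely many $b$ occur. By Bertini's theorem, $C$ meets $F$ transversally at a smooth point $x_1$ of this reduced fiber.
We take the point $(x_1,\dots,x_n)$ with $x_2,\dots,x_n\in C$ general.

By purity, the pullback of $Z$ extends to a finite \'etale cover $\widetilde Z\to X^n$, and the action of the symmetric group $\mathfrak{S}_n$ extends to $\widetilde Z$.
The restriction of $\widetilde Z$ to $C^n$ is equivariantly the pullback of an \'etale cover of $\Sym^nC$.
Hence a transposition $(i\,j)$ acts trivially on the fibers of $\widetilde Z$ over $C^n\cap\{x_i=x_j\}$.
It then does so over the whole diagonal $\{x_i=x_j\}\subseteq X^n$, which is connected.
The stabilizer of any point of $X^n$ is generated by transpositions, so it acts trivially on the fiber.
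Thus $\widetilde Z/\mathfrak{S}_n\to\Sym^nX$ is \'etale.
Its pullback to $X_n$ is normal and agrees with $Z$ over $X_V$, so it equals $Z$.
\end{proof}

\begin{lemm}\label{vertical}
Let $Z\to X_n$ be a ramified cover that is \'etale over $X_V$.
For all $s\in T^\circ(K)$ outside a proper closed subset, the $K$-points of $\Sym^nC_s\cap X_V$ that lift to $Z(K)$ form a strongly thin subset of $\Sym^nC_s$.
\end{lemm}

\begin{proof}
We may assume that $Z$ is geometrically integral.
Let $W\to T^\circ$ be the smooth proper family with fibers $\Sym^nC_s$.
Let $W'\subseteq W$ be the open set of pairs $(s,D)$ such that $f_n(D)=t_1+\dots+t_n$ lies in $V$ and $s\notin\bigcup_i\Delta_{t_i}$.
It meets every fiber of $W\to T^\circ$, and $W'\to T^\circ\times V$ is \'etale.
Put $Z'=Z\times_{X_n}W'$, a finite \'etale $W'$-scheme.

Let $Z|_{X_V}\to V_1\to V$ be the Stein factorization. Then $V_1$ is geometrically connected and \'etale over $V$.
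The morphism $Z'\to V_1$ is smooth, and its geometric fibers are nonempty and connected by Lemma~\ref{connected}.
Hence $Z'$ is geometrically integral.

Apply Lemma~\ref{dichotomy} to $W\to T^\circ$ and the normalization of $W$ in $Z'$.
In case (i), Lemma~\ref{detect} would show that $Z\to X_n$ is \'etale.
So (ii) holds, and this gives the assertion.
\end{proof}

It remains to find fibers of $f_n$ with dense rational points.

\begin{lemm}\label{fibers}
Let $C=C_s$ with $s\in T^\circ(K)$, and put $C^\circ=C\cap X^\circ$.
Assume that $\Jac(C)(K)$ is dense and that $\pi_1(C^\circ)\to\pi_1(X^\circ)$ is surjective.
Let $\xi$ be a divisor of degree $n$ on $C$.
Then every $D\in|\xi|(K)$ outside a thin set lies in $X_{V_0}$, and the fiber of $f_n$ through $D$ has dense $K$-points.
\end{lemm}

\begin{proof}
Let $\sigma=\tau|_{C^\circ}\in\cA(C^\circ)$ and $C'=C^\circ\times_{B^\circ}B'$.
By the assumption on fundamental groups, $C'$ is connected and $\pi_1(C')$ surjects onto $\pi_1(X^\circ_{B'})$.
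We first observe:
\begin{quote}
$(\ast)$ If $\varphi\colon\cA_{B'}\to\cA'$ is a nonzero homomorphism of abelian schemes over $B'$, then $\varphi\circ\sigma\in\cA'(C')$ does not come from $\cA'(B')$.
\end{quote}
Indeed, suppose that it comes from a section $e$. Then $\varphi\circ\tau-e\colon X^\circ_{B'}\to\cA'$ maps $C'$ into the zero section.
So it maps all of $\pi_1(X^\circ_{B'})$ into the second factor of $\pi_1(\cA')=\pi_1(\cA'_t)\rtimes\pi_1(B')$.
But on the fundamental group of a fiber it induces $d\varphi_*\neq0$.

Let $\Omega$ be an algebraic closure of $\CC(|\xi|)$, and let $x_1+\dots+x_n$, with $x_i\in C(\Omega)$, be the generic member of $|\xi|$.
As $\xi$ is very ample, the Galois group induces the full symmetric group on the $x_i$ \cite[Chapter~III, \S1]{ACGH}.
Every effective divisor of degree $n-g$ is contained in a member of $|\xi|$.
Hence any $n-g$ of the $x_i$ are independent generic points of $C_\CC$. Note that $n-g\geq2g+2$.
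Put $t_i=f(x_i)$, and choose $x_i'\in C'(\Omega)$ above $x_i$.

The $t_i$ are distinct generic points of $B$, so a nonempty open $S\subseteq|\xi|$ lies in $X_{V_0}$.
Let $\cP\to S$ be the Weil restriction of $\cA$ along the universal divisor. Its geometric generic fiber is $\prod_i\cA_{t_i}$.
For $D\in S(K)$, the fiber of $f_n$ through $D$ is a torsor under $\cP_D$ with a rational point.
By Lemma~\ref{special} it suffices to show that $\cP(K(S))$ is dense.
This group contains $(\gamma(x_1),\dots,\gamma(x_n))$ for every $\gamma\in\cA(K(C))$.
If it is not dense, there are therefore a simple abelian variety $A'$ over $\Omega$ and homomorphisms $\varphi_i\colon\cA_{t_i}\to A'$, not all zero, with
\begin{equation}\label{relation}
 \sum_{i=1}^n\varphi_i(\gamma(x_i))=0\qquad\text{for all }\gamma\in\cA(K(C)).
\end{equation}

If only one $\varphi_i$ is nonzero, then a nonzero endomorphism of $\cA_{t_i}$ kills $\sigma(x_i)$.
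This endomorphism is defined over $B'$, contradicting $(\ast)$.
So $\varphi_i\neq0\neq\varphi_j$ for some $i\neq j$.
Being a quotient of both $\cA_{t_i}$ and $\cA_{t_j}$, the variety $A'$ is defined over the algebraic closures of $\CC(t_i)$ and of $\CC(t_j)$.
Its moduli point, for any polarization, then has coordinates in the intersection of these two fields, which is $\CC$.
Thus $A'$ is defined over $\CC$, and $\varphi_i=\psi_i\circ q$ with $\psi_i\in\mathrm{Hom}_\CC(A_1,A')$.

The map $\alpha=q\circ\sigma\colon C'\to A_1$ is $G$-equivariant.
By $(\ast)$, its image lies in no translate of a proper abelian subvariety, so $\alpha^*$ is injective on holomorphic $1$-forms.
Let $\omega$ be a holomorphic $1$-form on $A'$, and put $\omega_i=\alpha^*\psi_i^*\omega$.
By (\ref{relation}) for $\gamma=\sigma$, the form $\sum_i\mathrm{pr}_i^*\omega_i$ restricts to zero on the subvariety of $C'^n$ with generic point $(x_1',\dots,x_n')$.
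Near this point the map $C'^n\to\Pic^n(C_\CC)$ is smooth, and the subvariety is a fiber of it.
Its conormal space is spanned by the pullbacks of invariant forms. Hence there is a regular $1$-form $\eta$ on $C_\Omega$ such that
\[
 \omega_i(x_i')=\eta(x_i)\qquad\text{for }i=1,\dots,n,
\]
where we identify the cotangent spaces at $x_i'$ and $x_i$.

A regular $1$-form is determined by its values at $g$ independent generic points.
So $\eta$ is defined over the algebraic closure of $\CC(x_1,\dots,x_g)$, and also over that of $\CC(x_{g+1},\dots,x_{2g})$.
By independence it is defined over $\CC$, and every $\omega_i$ is its pullback to $C'$.
In particular the $\omega_i$ are equal and $G$-invariant.
This holds for all $\omega$, so the $\psi_i$ are all equal to one nonzero $G$-invariant homomorphism $\psi$.

Now $\psi\circ q$ descends to $\CC(B)$.
Let $q_0\colon\cA\to A_0\times B^\circ$ be the $K(B)/K$-image of $\cA$. Its formation commutes with extension of constants \cite{Conrad}, so $\psi\circ q=\psi_0\circ q_0$ with $0\neq\psi_0\in\mathrm{Hom}_\CC(A_0,A')$.
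By $(\ast)$, the map $q_0\circ\sigma$ induces a surjection $\Jac(C)\to A_0$. Hence $A_0(K)$ is dense.
Choose a homomorphism $\iota\colon A_0\times B^\circ\to\cA$ such that $q_0\circ\iota$ is multiplication by some $k\geq1$.
Taking $\gamma=\iota(a)$ in (\ref{relation}) gives $nk\,\psi_0(a)=0$ for all $a\in A_0(K)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By definition, (a) implies (b).
If (b) holds, then $X$ has an effective zero-cycle $D_0$ of degree $n$.
The map $\Sym^nX\to\Alb_X$, $D\mapsto\alb(D-D_0)$, is surjective for $n\geq\dim\Alb_X$, and (c) follows.

Assume (c), and use the notation fixed above, with $n=k\delta\geq3g+2$.
We show that for every $N\geq1$ the set
\begin{equation}\label{sigma}
 \Sigma_N=\{D\in X_{V_0}(K)\mid\alb(D-kz)\in N\,\Alb_X(K)\}
\end{equation}
is not strongly thin in $X_n$.
Let $Y\subseteq X_n$ be a proper closed subset, and let $Z_j\to X_n$, $j\in I$, be finitely many ramified covers.
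Apply Lemma~\ref{dichotomy} to $X_{V_0}\to V_0$.
We get a nonempty open $V\subseteq V_0$ and a partition $I=I_1\cup I_2$ such that, over $V$, the $Z_j$ with $j\in I_1$ satisfy (i) and those with $j\in I_2$ satisfy (ii).
We may assume that no fiber over $V$ is contained in $Y$.

For general $s$, the map $\pi_1(C_s\cap X^\circ)\to\pi_1(X^\circ)$ is surjective by the Lefschetz theorem \cite[Theorem~1.1]{FL}.
By Lemma~\ref{jacobians} we can choose such an $s\in T^\circ(K)$ for which $\Jac(C_s)(K)$ is dense and the conclusion of Lemma~\ref{vertical} holds for all $j\in I_1$.
Apply Lemma~\ref{fibers}, and Lemma~\ref{curve} with $\xi_0=k\xi_s$.
They show that the points of $\Sym^nC_s\cap\Sigma_N$ whose $f_n$-fiber has dense $K$-points do not form a strongly thin subset of $\Sym^nC_s$.
One of these points, say $D$, therefore lies in $X_V$ and lifts to no $Z_j(K)$ with $j\in I_1$.

Let $F$ be the fiber of $f_n$ through $D$, viewed as an abelian variety with origin $D$.
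Choose a positive multiple $N'$ of $N$ such that the \'etale covers $Z_j|_F$, $j\in I_1$, become geometrically trivial after pullback by $[N']\colon F\to F$.
Each pullback is then the product of $F$ with a finite \'etale $K$-scheme, namely the fiber of $Z_j$ over $D$.
Hence no point of the dense subgroup $\Lambda=N'F(K)$ lifts to $Z_j(K)$ for $j\in I_1$.
Also $\Lambda\subseteq\Sigma_N$, because $D'\mapsto\alb(D'-D)$ is a homomorphism on $F$.

For $j\in I_2$, all components of $Z_j|_F$ are ramified covers of $F$.
By Theorem~\ref{cdjlz}, some point of $\Lambda\smallsetminus Y$ lifts to none of them.
This point belongs to $\Sigma_N\smallsetminus Y$ and lifts to no $Z_j(K)$ with $j\in I$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:elliptic}]
The surface $X$ is simply connected and has a rational point, so (c) holds for all $n$.
For $n\geq2$ we have $\pi_1(X^{[n]})=H_1(X,\ZZ)=0$, see \cite[\S6]{Beauville}.
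The weak Hilbert property of $X^{[n]}$ is therefore the Hilbert property.
\end{proof}

\section{Abelian varieties and surfaces}

Let $Y$ be a smooth projective $K$-variety of positive dimension.
The map $\Sym^n(Y\times\mathbb{A}^1)\to\Sym^nY$ is a vector bundle over the locus of reduced cycles.
Hence $(Y\times\PP^1)_n$ is birational over $Y_n$ to $Y_n\times\PP^n$.
For an abelian variety $A$, let $\Kum_n(A)$ be a smooth projective model of the fiber over $0$ of the sum map $\Sym^nA\to A$.

\begin{coro}\label{cor:abelian}
Let $A$ be a nonzero abelian variety over $K$ with $A(K)$ dense.
For all large $n$, the variety $A_n$ has the weak Hilbert property and $\Kum_n(A)$ has the Hilbert property.
\end{coro}

\begin{proof}
Consider the fibration $A\times\PP^1\to\PP^1$ and the zero-cycle $z=[(0,0)]$.
The set (\ref{sigma}) with $N=n$ is not strongly thin.
Ramified covers of $A_n$ pull back to ramified covers of $A_n\times\PP^n$.
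It follows that the set $\Sigma$ of points of $A_n(K)$ with sum in $nA(K)$ is not strongly thin. This proves the first assertion.

Take for $\Kum_n(A)$ an $A[n]$-equivariant resolution, and for $A_n$ the model $(A\times\Kum_n(A))/A[n]$.
Then $A\times\Kum_n(A)\to A_n$ is \'etale, and every point of $\Sigma$ lifts to a $K$-point.
A ramified cover $Z\to\Kum_n(A)$ gives a ramified cover $A\times Z\to A_n$.
Hence $\Kum_n(A)$ has the weak Hilbert property.

The sum map $\Sym^nA\to A$ is a fiber bundle that induces an isomorphism on $\pi_1$, and $\pi_2(A)=0$. So its fiber is simply connected.
This fiber has quotient singularities, so $\Kum_n(A)$ is simply connected too \cite[Theorem~7.8]{Kollar}.
\end{proof}

For a surface $X$ of general type, $X^{[n]}$ is again of general type \cite{AA}, and the Bombieri--Lang conjecture excludes dense rational points. For all other surfaces we obtain:

\begin{thm}\label{thm:surfaces}
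Let $X$ be a smooth projective surface over $K$ that is not of general type.
There is a finite extension $K'/K$ such that $X^{[n]}(K')$ is dense for all large $n$.
Unless $X_\CC$ is birational to a K3 surface without a genus one fibration, one can choose $K'$ so that $X^{[n]}$ has the weak Hilbert property over $K'$ for all large $n$.
\end{thm}

\begin{proof}
We may enlarge $K$ and replace $X$ by a birational surface.
Rational points on abelian varieties are potentially dense, cf.\ \cite{HT}, so we may assume that $X(K)\neq\emptyset$ and that $\Alb_X(K)$ is dense.
We go through the Enriques classification.

Properly elliptic, bielliptic and Enriques surfaces carry genus one fibrations. Theorem~\ref{main} applies to them and to K3 surfaces with such a fibration.
Abelian surfaces are covered by Corollary~\ref{cor:abelian}.
If $X=C\times\PP^1$, which is the case treated in \cite{BJL}, then $X^{[n]}$ is birational to $\Sym^nC\times\PP^n$.
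This has the weak Hilbert property by Lemma~\ref{curve}, since the property is preserved by products of smooth projective varieties \cite[Theorem~1.9]{CDJLZ}.

Finally, every projective K3 surface is dominated by a smooth projective surface $Y$ with a genus one fibration \cite[Chapter~13, \S2]{Huybrechts}.
Then $\Sym^nY$ dominates $\Sym^nX$, and density follows from Theorem~\ref{main} for $Y$, after a further finite extension.
\end{proof}

\begin{rema}
The bound $n\geq3g+2$ depends on $X$, and we prove nothing about small $n$.
For a K3 surface without a genus one fibration, all the points found above lift to $\Sym^nY$.
Our argument therefore does not decide the Hilbert property in that case.
\end{rema}

\end{document}
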